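\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\title{Optimal finite-time estimation of entropy production for run-and-tumble particles by a second-moment thermodynamic uncertainty relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy production $\Sigma_\tau$ of an active particle is difficult to infer when only its position is recorded, at a finite time interval $\tau$. For a run-and-tumble particle (RTP) with thermal diffusion constant $D$, the high-order thermodynamic uncertainty relation gives the lower bound $\langle x_\tau\rangle^2/(D\tau)$, which vanishes if the mean displacement does. Here we prove that $\langle\Sigma_\tau\rangle\ge\langle x_\tau^2\rangle/(D\tau)-2$. The inequality holds for every $\tau$ in steady states of overdamped jump-diffusion dynamics, with arbitrary forces and hidden variables. It involves no spectral gap and no extrapolation to $\tau\to0$. For every free active particle the bound is optimal: it equals the least entropy production compatible with the whole distribution of $x_\tau$, so higher cumulants cannot improve it. For a symmetric RTP, where the earlier bound is zero, it recovers $74\%$ of the dissipation when $\tau$ equals the velocity correlation time, and all of it as $\tau\to0$. We also evaluate the bound for a trapped RTP, and extend it to general currents and to several dimensions.
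\end{abstract}
\maketitle

\section{Introduction}

Swimming bacteria and self-propelled colloids stay out of equilibrium by turning stored energy into persistent motion \cite{Bechinger}. One of the simplest descriptions of this motion is the run-and-tumble particle (RTP), whose propulsion changes direction at random times \cite{Tailleur}. In a typical experiment the propulsion is hidden, and a camera records the position at a fixed interval $\tau$.

The thermodynamic cost of the motion is the entropy production \cite{Seifert}. It can be obtained from the Harada--Sasa relation \cite{HaradaSasa}, at the price of measuring a response function at all frequencies. The time irreversibility of the recorded trajectory gives a lower bound, but a weak one. For a symmetric RTP of speed $v$ this bound is zero in free space, and it starts at order $v^8$ in a harmonic trap \cite{Knight1,Knight2}.

Another route is the thermodynamic uncertainty relation (TUR) \cite{Barato,Horowitz} and its high-order version (HTUR) \cite{DechantSasa}. Bao and Hou \cite{BaoHou} applied the HTUR to the displacement $x_\tau$ of an asymmetric RTP and obtained ($k_B=1$)
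\begin{equation}
\langle\Sigma_\tau\rangle\ge\frac{\langle x_\tau\rangle^2}{D\tau},\label{old}
\end{equation}
where $D$ is the thermal diffusion constant. They conjectured that the HTUR gives nothing larger. Equation (\ref{old}) is also an instance of the entropic or Jensen bound on currents \cite{Entropic,Leighton}. It requires directed motion, and Ref.~\cite{BaoHou} left open the symmetric RTP, the trapped RTP and the RTP in two dimensions.

Time-symmetric fluctuations have since been shown to carry information on dissipation. The work closest to ours grew out of the variance sum rule \cite{VSR}. Di Terlizzi \cite{DiTerlizzi} bounded the entropy production rate by the curvature of the mean squared displacement at $\tau=0^+$, and Baiesi and Di Terlizzi \cite{CYNAR} added the Fisher information of the observed histogram. These bounds concern a second derivative at zero lag, which in practice is extrapolated from a fit. Bounds based on correlation times and power spectra \cite{DGS,DechantPSD,Dieball} apply to bounded observables. Inverse TURs \cite{Bakewell,Vo,Bebon} limit current fluctuations from above at finite times, but they contain further dynamical quantities, such as a spectral gap.

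Here we prove a finite-time bound that needs only $D$ and the mean squared displacement at one lag. For an RTP in free space it strictly improves Eq.~(\ref{old}), and we show that no bound built from the distribution of $x_\tau$ can improve it further. It also gives nonzero estimates in the three cases left open in Ref.~\cite{BaoHou}.

Section II introduces the RTP and the class of dynamics for which the bound holds. Section III states the bound and outlines its proof. Section IV applies it to RTPs and establishes its optimality, and Section V discusses its limitations. The complete proof is given in the appendices.

\section{Model}

The one-dimensional RTP obeys
\begin{equation}
\dot x=-U'(x)+v\sigma(t)+\sqrt{2D}\,\xi(t),\label{RTP}
\end{equation}
where $U$ is a potential and $\xi$ is unit white noise. The orientation $\sigma=\pm1$ flips from $+$ to $-$ at rate $\gamma_r$ and back at rate $\gamma_l$. We write
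\begin{equation}
\gamma=\gamma_l+\gamma_r,\qquad\lambda=(\gamma_l-\gamma_r)/\gamma .
\end{equation}
Then $\sigma$ has mean $\lambda$ and covariance $(1-\lambda^2)e^{-\gamma|t|}$. For $U=0$ the steady-state entropy production in a time $\tau$ is $\langle\Sigma_\tau\rangle=v^2\tau/D$ \cite{BaoHou}.

An estimator should not rely on the model being known, so we work in a much larger class. The state consists of any number of periodic coordinates $\mathbf y$ and a label $\sigma$ from any finite set. All variables are even under time reversal. The generator is
\begin{align}
\mathcal L\Phi={}&\mathbf F\cdot\partial\Phi+\partial\cdot(\sD\,\partial\Phi)\nonumber\\
&+\sum_{\sigma'}\gamma_{\sigma\to\sigma'}(\Phi_{\sigma'}-\Phi_\sigma).\label{gen}
\end{align}
The drift $\mathbf F$, the positive definite diffusion matrix $\sD$ and the rates may depend smoothly on $\mathbf y$ and arbitrarily on $\sigma$. The two rates between a pair of labels are either both positive or both zero. The periods can be arbitrarily long, so traps are included.

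Let $p>0$ be the stationary density and $\mathbf J=\mathbf Fp-\sD\,\partial p$ its current. For a pair of labels, let $\alpha=p_\sigma\gamma_{\sigma\to\sigma'}$ and $\beta=p_{\sigma'}\gamma_{\sigma'\to\sigma}$ be the two fluxes. Then $\langle\Sigma_\tau\rangle=\dot\Sigma\tau$ with \cite{Seifert}
\begin{equation}
\dot\Sigma=\int\! d\mathbf y\Big[\sum_\sigma\frac{\mathbf J\cdot\sD^{-1}\mathbf J}{p}+\sum_{\rm pairs}(\alpha-\beta)\ln\frac{\alpha}{\beta}\Big].\label{EPR}
\end{equation}
We observe one coordinate $x$ whose diffusion constant $\sD_{xx}=D$ is uniform. Its displacement $x_\tau=\int_0^\tau\dot x\,dt$ includes complete turns. Everything else is hidden. The hidden variables may respond to $x$, and their noise may be correlated with that of $x$.

\section{Second-moment thermodynamic uncertainty relation}

Our main result is that, for every steady state of Eq.~(\ref{gen}) and every $\tau>0$,
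\begin{equation}
\boxed{\;\langle\Sigma_\tau\rangle\ \ge\ \Sigma_2^\tau\equiv\frac{\langle x_\tau^2\rangle}{D\tau}-2\;}\label{main}
\end{equation}
Equivalently,
\begin{equation}
\langle x_\tau^2\rangle\le2D\tau+D\dot\Sigma\,\tau^2 .
\end{equation}
No steady state spreads faster, in mean square, than a particle that spends the same dissipation on a constant drift. That particle gives equality at every $\tau$, so neither coefficient can be lowered.

A few remarks are in order. First,
\begin{equation}
\Sigma_2^\tau=\frac{\langle x_\tau\rangle^2}{D\tau}+\frac{{\rm Var}(x_\tau)-2D\tau}{D\tau}.\label{split}
\end{equation}
Thus any variance above the thermal value is added to the bound (\ref{old}). In the conventional TUR the same excess weakens the estimate. Second, as $\tau\to0$ the ratio $\Sigma_2^\tau/\tau$ tends to the one-coordinate curvature bound of Ref.~\cite{DiTerlizzi}. Equation (\ref{main}) shows that the second derivative there can be replaced by a finite difference of any size, with no error term. Third, an upper bound on $D$ may be used in place of $D$.

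The relation extends to any current $j_\tau=\int_0^\tau\bw\circ d\mathbf y$ with a smooth weight $\bw(\mathbf y,\sigma)$. If $D_w=\bw\cdot\sD\bw$ is its local diffusivity, then
\begin{equation}
\langle j_\tau^2\rangle\le2\tau\langle D_w\rangle+\tau\langle\Sigma_\tau\rangle\max D_w .\label{current}
\end{equation}
Now suppose that $n$ coordinates are observed and that their block of $\sD$ is $D$ times the identity. Equation (\ref{main}) holds for the projection on any direction, and in addition
\begin{equation}
\langle\Sigma_\tau\rangle\ge\frac{\langle|\mathbf x_\tau|^2\rangle}{D\tau}-3.6\,n .\label{vector}
\end{equation}

Let us explain where the difficulty lies. The forward-backward martingale decomposition \cite{Lyons} splits $x_\tau$ into a noise part and the time integral of the local mean velocity. Their mean squares are at most $2D\tau$ and $D\tau\langle\Sigma_\tau\rangle$. The two parts are correlated, so the triangle inequality gives only $\langle x_\tau^2\rangle/(D\tau)\le(\sqrt2+\langle\Sigma_\tau\rangle^{1/2})^2$. Equation (\ref{main}) states that the cross term can be dropped.

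To prove this we condition on the full state at the middle of the observation window. The gap in Eq.~(\ref{main}) then becomes a sum of squares plus one term of indefinite sign (Appendices A and B). That term measures how the mean velocity changes along the stationary flow. Where the flow is slow, the squares control it directly. Where the flow is fast, we use instead the fact that the stationary current has no divergence. An explicit interpolation between the two regimes reduces the claim to the positivity of two quadratic forms (Appendices C and D). Equations (\ref{current}) and (\ref{vector}) are derived in Appendix E.

\section{Application to the estimation of entropy production}

\subsection{Free particle}

For $U=0$ we have $x_\tau=\tau\bar V+\sqrt{2D\tau}\,N$. Here $\bar V=(v/\tau)\int_0^\tau\sigma\,dt$ is the propulsion averaged over the window, and $N$ is an independent standard Gaussian variable. Hence
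\begin{equation}
\Sigma_2^\tau=\tau\langle\bar V^2\rangle/D.\label{free}
\end{equation}

We first settle what the HTUR can give. It reads \cite{DechantSasa}
\begin{equation}
\langle\Sigma_\tau\rangle\ge\sup_h\frac{h^2\langle x_\tau\rangle^2}{\ln\langle e^{hx_\tau}\rangle-h\langle x_\tau\rangle}.
\end{equation}
The denominator equals $D\tau h^2+\ln\langle e^{h\tau(\bar V-\langle\bar V\rangle)}\rangle$. The logarithm is nonnegative by Jensen's inequality and is at most $2v\tau|h|$. The supremum is therefore exactly $\langle x_\tau\rangle^2/(D\tau)$, as conjectured in Ref.~\cite{BaoHou}. It recovers the fraction $\lambda^2$ of the dissipation.

Integrating the covariance of $\sigma$ in Eq.~(\ref{free}), we find that the new bound has the efficiency
\begin{align}
\eta_\tau&\equiv\frac{\Sigma_2^\tau}{\langle\Sigma_\tau\rangle}=\lambda^2+(1-\lambda^2)\,q(\gamma\tau),\label{eta}\\
q(z)&\equiv2(e^{-z}-1+z)/z^2 .\nonumber
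\end{align}
This exceeds $\lambda^2$ at every finite $\tau$ and does not depend on the activity $v$. It tends to $1$ as $\gamma\tau\to0$, whatever the asymmetry. Table \ref{tab} lists some values.

\begin{table}[b]
\caption{Fraction of the entropy production of a free RTP recovered by the HTUR, and by the new bound according to Eq.~(\ref{eta}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\gamma_l/\gamma_r$ & HTUR & $\gamma\tau=0.1$ & $0.5$ & $1$ & $5$\\ \hline
1 & 0 & 0.97 & 0.85 & 0.74 & 0.32\\
2 & 0.11 & 0.97 & 0.87 & 0.77 & 0.40\\
5 & 0.44 & 0.98 & 0.92 & 0.85 & 0.62
\end{tabular}
\end{ruledtabular}
\end{table}

The sample mean of $x_\tau^2/(D\tau)-2$ estimates $\Sigma_2^\tau$ without bias and without sampling rare events. Conditioning on $\bar V$ shows that its variance over $\mathcal N$ independent windows is at most
\begin{equation}
\big(8+8\langle\Sigma_\tau\rangle+\langle\Sigma_\tau\rangle^2/4\big)/\mathcal N .
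\end{equation}
The constant term, which is purely thermal, makes the relative error grow as $1/\tau$ at short lags. A finite lag is therefore useful even when the camera is fast.

\subsection{Optimality}

We now ask for the least entropy production compatible with the data, in the spirit of Refs.~\cite{Skinner,Ehrich}. Consider any free active particle, $\dot x=V(t)+\sqrt{2D}\,\xi$, where $V$ is a stationary process of finite variance that is independent of $\xi$. Equation (\ref{free}) still holds, with $\bar V$ the window average of $V$.

Compare it with a population in which each particle has a constant drift, drawn from the distribution of $\bar V$. This population has exactly the same distribution of $x_\tau$, and its mean entropy production is $\tau\langle\bar V^2\rangle/D=\Sigma_2^\tau$. On the other hand, Eq.~(\ref{main}) is linear in the averages, so it holds for all mixtures of steady states. We conclude that
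\begin{equation}
\min\langle\Sigma_\tau\rangle=\frac{\langle x_\tau^2\rangle}{D\tau}-2,\label{opt}
\end{equation}
where the minimum runs over all steady states, and their mixtures, with the given $D$ and the given distribution of $x_\tau$. For a free active particle, no generally valid bound that uses only these data can exceed $\Sigma_2^\tau$, even if it uses all cumulants.

Mixtures are not essential here. Approximate $\bar V$ by a variable with finitely many values, and let each particle redraw its drift at a small rate. This model is ergodic, and the redrawing produces no entropy because it obeys detailed balance. Its displacement distribution and its entropy production converge to those of the population. The same ceiling thus applies to bounds that are valid only for ergodic models, provided they are lower semicontinuous in the distribution.

\subsection{Trapped particle}

For $U=kx^2/2$ the mean displacement vanishes, and so does the bound (\ref{old}). The exact rate is \cite{Garcia,BaoHou}
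\begin{equation}
\dot\Sigma=\frac{(1-\lambda^2)v^2\gamma}{D(\gamma+k)} .
\end{equation}
Since Eq.~(\ref{RTP}) is now linear, the covariance of the position is
\begin{equation}
C(t)=\frac Dk e^{-kt}+(1-\lambda^2)v^2\,\frac{\gamma e^{-kt}-ke^{-\gamma t}}{k(\gamma^2-k^2)} .
\end{equation}
Using $\langle x_\tau^2\rangle=2[C(0)-C(\tau)]$ we obtain
\begin{equation}
\eta_\tau=\frac{\gamma\,q(\gamma\tau)-k\,q(k\tau)}{\gamma-k}-\frac{k\,q(k\tau)}{\dot\Sigma}.\label{trap}
\end{equation}
The derivative of $zq(z)$ lies between $0$ and $1$, so $\eta_\tau\le1$, which confirms Eq.~(\ref{main}) directly on the infinite line. At short lags $\eta_\tau\to1-k/\dot\Sigma$, so a strongly active particle reveals almost all of its dissipation. For $\gamma\tau=0.5$, $k\tau=0.1$ and $\dot\Sigma=20k$, Eq.~(\ref{trap}) gives $\eta_\tau\approx0.78$.

\subsection{Higher dimensions}

Consider a free isotropic RTP or active Brownian particle in $n$ dimensions. Let its speed be $v$, and let its orientation have reversible dynamics with correlation $e^{-\gamma|t|}$. Then $\langle\Sigma_\tau\rangle=v^2\tau/D$ and $\langle|\mathbf x_\tau|^2\rangle=2nD\tau+v^2\tau^2q(\gamma\tau)$. The better of Eqs.~(\ref{main}) and (\ref{vector}) has the efficiency
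\begin{equation}
\eta_\tau=\max\Big\{\frac{q(\gamma\tau)}{n},\ q(\gamma\tau)-\frac{1.6\,nD}{v^2\tau}\Big\}.
\end{equation}
The population argument above shows that no bound based on the distribution of $\mathbf x_\tau$ has an efficiency above $q(\gamma\tau)$. Equation (\ref{vector}) is therefore within $1.6\,n\,k_B$ per window of the optimum, and becomes optimal in relative terms at large activity.

\section{Discussion}

We have shown that the mean squared displacement in excess of thermal diffusion, measured at any single lag, is a lower bound on entropy production. The bound needs neither directed motion nor a visible arrow of time. For free active particles in one dimension it exhausts the information on dissipation contained in the displacement distribution. In particular, the high-order statistics used by the HTUR add nothing to the second moment.

Several limitations remain. As for Eq.~(\ref{old}), the constant $D$, or an upper bound on it, must be known independently, and localization noise must be subtracted from $\langle x_\tau^2\rangle$. The dynamics must be overdamped, with even variables. The bound is trivial when $\langle x_\tau^2\rangle\le2D\tau$, as for a weakly active particle in a stiff trap. When the limit $\tau\to0$ is accessible, the bound of Ref.~\cite{CYNAR} is larger than ours in a trap, by its Fisher information term, and it adds up the contributions of several coordinates without loss. We have not obtained a finite-lag version of that term, and we have not determined the best constant in Eq.~(\ref{vector}). Finally, the optimality (\ref{opt}) concerns a single lag, and correlations between successive windows may reveal more.

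\appendix
\onecolumngrid

\section{Gradient form of the jump-diffusion dynamics}

We prove Eq.~(\ref{main}) for any current $j$ whose local diffusivity $\bw\cdot\sD\bw=D$ is constant. The displacement is a special case. By rescaling time and $j$ we may set $D=1$ and $\tau=2$. With $M(s)=\langle j_s^2\rangle$, the claim becomes
\begin{equation}
\mathcal S\equiv1+\dot\Sigma-\tfrac14M(2)\ge0 .\label{claim}
\end{equation}

The proof uses the chain rule, so we first put jumps on the same footing as diffusion. At every $\mathbf y$, join each connected pair of labels $\sigma,\sigma'$ by a link $\ell\in[0,1]$. On the original states and on the links, respectively, define
\begin{equation}
\begin{array}{lllll}
\text{states:}&\nabla=\sD^{1/2}\partial,\quad&\bu=\sD^{-1/2}\mathbf J/p,\quad&\be=\sD^{1/2}\bw,\quad&\text{weight }p;\\[2pt]
\text{links:}&\nabla=\partial_\ell,&\bu=\ln(\alpha/\beta),&\be=0,&\text{weight }\Lambda=(\alpha-\beta)/\ln(\alpha/\beta),
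\end{array}
\end{equation}
with $\Lambda=\alpha$ if $\alpha=\beta$. Let $\av{\cdot}$ denote the integral over states and links with these weights. Since $|\be|=1$ on states, the stationary average is $\langle\Phi\rangle=\av{|\be|^2\Phi}$. A test function is any Lipschitz function on this enlarged space, continuous where links meet states. Equation (\ref{EPR}) and the stationary Fokker-Planck equation become
\begin{equation}
\dot\Sigma=\av{|\bu|^2},\qquad\av{\bu\cdot\nabla H}=0\quad\text{for every test function }H.\label{stat}
\end{equation}
The second identity holds because a link contributes $(\alpha-\beta)(H_{\sigma'}-H_\sigma)$.

Following Nelson \cite{Nelson}, we use both forward and backward conditional means. Given the full state at time $0$, let $m^+_s$ be the mean current accumulated in $[0,s]$, and $m^-_s$ the mean current accumulated in $[-s,0]$. These functions are smooth and vanish at $s=0$. We extend them to the links by the exponential interpolation of Scharfetter and Gummel \cite{SG}, $\partial_\ell m^\pm\propto e^{\mp u\ell}$ with $u=\ln(\alpha/\beta)$. For every test function $\Phi$,
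\begin{equation}
\langle\Phi\,\partial_sm^\pm\rangle=\av{(\Phi\bu\mp\nabla\Phi)\cdot(\be\pm\nabla m^\pm)} .\label{weak}
\end{equation}

To check the upper sign, start from the backward equation $\partial_sm^+=\mathcal Lm^++b$, where $b=\bw\cdot\mathbf F+\partial\cdot(\sD\bw)$ is the It\^o drift of $j$. Integration by parts gives $\langle\Phi b\rangle=\av{\Phi\,\bu\cdot\be-\be\cdot\nabla\Phi}$, and it turns the diffusive part of $\mathcal L$ into the remaining state terms of Eq.~(\ref{weak}). On a link, let $\Delta=m^+_{\sigma'}-m^+_\sigma$, so that $\Lambda\,\partial_\ell m^+=\alpha\Delta\,e^{-u\ell}$. Then
\begin{equation}
\Lambda\int_0^1(\Phi u-\partial_\ell\Phi)\,\partial_\ell m^+\,d\ell=-\Lambda\big[\Phi\,\partial_\ell m^+\big]_0^1=(\alpha\Phi_\sigma-\beta\Phi_{\sigma'})\Delta ,
\end{equation}
which is the contribution of this pair of labels to $\langle\Phi\mathcal Lm^+\rangle$. The time-reversed process has the same $p$, $\sD$ and $\Lambda$. It has $\bu\to-\bu$, and its forward mean current is $-m^-$. This gives the lower sign.

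The conditional second moment $\mu_s$ of the current obeys $\partial_s\mu=\mathcal L\mu+2bm^++4\be\cdot\nabla m^++2$. Averaging this equation, and doing the same for the reversed process, we find for either sign
\begin{equation}
M'(s)=2+2\av{m^\pm\,\bu\cdot\be\pm\be\cdot\nabla m^\pm}.\label{Mprime}
\end{equation}

\section{An exact expression for the gap}

From here on $\int$ stands for $\int_0^1ds$. Put $P_s=(m_s^++m_s^-)/2$ and $Q_s=(m_s^+-m_s^-)/2$. Equation (\ref{weak}) becomes
\begin{align}
\langle\Phi\,\partial_sP\rangle&=\av{\Phi\,\bu\cdot(\be+\nabla Q)-\nabla\Phi\cdot\nabla P},\label{P}\\
\langle\Phi\,\partial_sQ\rangle&=\av{\Phi\,\bu\cdot\nabla P-\nabla\Phi\cdot(\be+\nabla Q)}.\label{Q}
\end{align}
We have the three identities
\begin{align}
M(2)&=2M(1)+2\langle P_1^2-Q_1^2\rangle,\\
M(1)&=2+2\int\av{P\,\bu\cdot\be+\be\cdot\nabla Q},\\
\tfrac12\langle P_1^2+Q_1^2\rangle&=\int\av{P\,\bu\cdot\be-\be\cdot\nabla Q-|\nabla P|^2-|\nabla Q|^2}.
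\end{align}
The first holds because the two halves of the window are independent given the state at its midpoint. The second is the mean of the two versions of Eq.~(\ref{Mprime}). The third is the sum of Eq.~(\ref{P}) with $\Phi=P$ and Eq.~(\ref{Q}) with $\Phi=Q$, in which $\av{\bu\cdot\nabla(PQ)}$ vanishes by Eq.~(\ref{stat}). Combining them gives
\begin{equation}
\mathcal S=\dot\Sigma-\av{W\bu\cdot\be}+\langle Q_1^2\rangle+\int\av{|\nabla P|^2+|\nabla Q|^2},\qquad W\equiv2\int P.\label{S1}
\end{equation}

The function $W$ is a smoothed local velocity. We measure deviations from uniform motion at this velocity by
\begin{equation}
\bd=\bu-W\be,\qquad E_s=P_s-sW,\qquad\text{so that}\quad E_0=0,\quad\int E=0 .
\end{equation}
Then $\dot\Sigma-\av{W\bu\cdot\be}=\av{|\bd|^2+W\be\cdot\bd}$, and Eq.~(\ref{P}) reads
\begin{equation}
\langle\Phi\,\partial_sE\rangle=\av{\Phi\,(\be\cdot\bd+\bu\cdot\nabla Q)-\nabla\Phi\cdot(\nabla E+s\nabla W)}.\label{E}
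\end{equation}
Take $\Phi=2(1-s)W$ and integrate over $s$. The left side vanishes because $E_0=\int E=0$. By Eq.~(\ref{stat}), $\av{W\bu\cdot\nabla Q}=-\av{Q\,\bu\cdot\nabla W}$. Therefore
\begin{equation}
\av{W\be\cdot\bd}=\tfrac13\av{|\nabla W|^2}+\int2(1-s)\av{Q\,\bu\cdot\nabla W+\nabla E\cdot\nabla W}.
\end{equation}
We also have $\int|\nabla P|^2=\frac13|\nabla W|^2+\int(|\nabla E|^2+2s\nabla E\cdot\nabla W)$. In Eq.~(\ref{S1}) the terms in $\nabla E\cdot\nabla W$ add up to $2\int\nabla E\cdot\nabla W=0$, and we arrive at
\begin{equation}
\mathcal S=\av{|\bd|^2+\tfrac23|\nabla W|^2}+\langle Q_1^2\rangle+\int\av{|\nabla E|^2+|\nabla Q|^2+2(1-s)\,Q\,\bu\cdot\nabla W}.\label{S2}
\end{equation}
Only the last term can be negative.

\section{Elimination of the time variable}

Introduce the weights and the two time integrals
\begin{equation}
\omega(s)=\frac{2(1-s)}{s+1/6},\qquad\kappa(s)=-\frac{\omega'(s)}2=\frac{7/6}{(s+1/6)^2},\qquad R=\int Q,\qquad\phi=\int\omega Q .
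\end{equation}
Add Eq.~(\ref{E}) with $\Phi=\omega E$ to Eq.~(\ref{Q}) with $\Phi=\omega Q$, and integrate by parts in $s$. There are no boundary terms, since $\omega(1)=0$ and $E_0=Q_0=0$, and $\av{\bu\cdot\nabla(EQ)}=0$. The result is
\begin{equation}
0=\int\Big\{\kappa\langle E^2+Q^2\rangle+\omega\,\av{|\nabla E|^2+|\nabla Q|^2+s\nabla E\cdot\nabla W-E\,\be\cdot\bd-sQ\,\bu\cdot\nabla W+\be\cdot\nabla Q}\Big\}.
\end{equation}
We add this to Eq.~(\ref{S2}). Because $2(1-s)-s\omega=\omega/6$, the terms linear in $Q$ combine into $\av{\frac16\phi\,\bu\cdot\nabla W+\be\cdot\nabla\phi}$. The other $s$-dependent terms are bounded pointwise in four steps.

(i) Since $\int E=0$, we may subtract a constant from the coefficient of $E$. Completing the square gives
\begin{equation}
\int\big[\kappa E^2-(\omega-1)E\,\be\cdot\bd\big]\ge-(\be\cdot\bd)^2\int\frac{(\omega-1)^2}{4\kappa}=-\frac{31}{168}(\be\cdot\bd)^2\ge-0.19\,(\be\cdot\bd)^2 .
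\end{equation}

(ii) We have $0\le s\omega\le\min(1,\omega)$, and $(z-2/5)^2/[4(1+z)]\le0.045$ for $0\le z\le1$. In the same way,
\begin{equation}
\int\big[(1+\omega)|\nabla E|^2+(s\omega-\tfrac25)\nabla E\cdot\nabla W\big]\ge-0.045\,|\nabla W|^2 .
\end{equation}

(iii) Since $\int\omega^2/\kappa=8/7$, the Cauchy--Schwarz inequality gives $\int\kappa Q^2\ge\frac78\phi^2$.

(iv) In the inner product with weight $1+\omega$, the quantities $R$ and $\phi$ are the products of $Q$ with $1/(1+\omega)$ and $\omega/(1+\omega)$. The Gram matrix of these two functions and its inverse are
\begin{equation}
\Gamma=\begin{pmatrix}\frac73\ln\frac{13}7-1&2-\frac73\ln\frac{13}7\\[2pt]2-\frac73\ln\frac{13}7&\frac73\ln13-4\end{pmatrix},\qquad
\Gamma^{-1}=\begin{pmatrix}3.461\ldots&-0.968\ldots\\-0.968\ldots&0.774\ldots\end{pmatrix}\succeq\begin{pmatrix}3.4&-0.96\\-0.96&0.77\end{pmatrix}.
\end{equation}
Projecting each component of $\nabla Q$ on the span of the two functions gives
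\begin{equation}
\int(1+\omega)|\nabla Q|^2\ge G\equiv3.4\,|\nabla R|^2-1.92\,\nabla R\cdot\nabla\phi+0.77\,|\nabla\phi|^2 .
\end{equation}

Collecting these bounds and using $\frac23-0.045>0.62$, we obtain
\begin{equation}
\mathcal S\ge\av{\,|\bd|^2-0.19(\be\cdot\bd)^2+0.62|\nabla W|^2+G+|\be|^2(Q_1^2+\tfrac78\phi^2)+\be\cdot\nabla\phi+\tfrac16\phi\,\bu\cdot\nabla W\,}.\label{S3}
\end{equation}

\section{Proof of Eq.~(\ref{main})}

Integrating Eq.~(\ref{Q}) over $s$ with an $s$-independent test function gives
\begin{equation}
\av{\,|\be|^2\Phi Q_1+\nabla\Phi\cdot(\be+\nabla R)-\tfrac12\Phi\,\bu\cdot\nabla W\,}=0 .\label{N}
\end{equation}
We use this identity with a nonlinear $\Phi$. Define
\begin{equation}
f=\frac4{4+W^2},\qquad g=\frac W{4+W^2},\qquad\rho=f(1-f),\qquad\chi=\max\{-\tfrac32,\min\{\phi,\tfrac32\}\}.
\end{equation}
The function $f\in(0,1]$ interpolates between slow and fast flow. With primes denoting $d/dW$,
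\begin{equation}
f+Wg=1,\qquad fW=4g,\qquad f'=-2fg,\qquad g'=\tfrac14f(2f-1),\qquad4g^2=\rho .\label{fg}
\end{equation}
Moreover $\nabla\chi=\theta\nabla\phi$ almost everywhere, where $\theta=1$ for $|\phi|\le\frac32$ and $\theta=0$ otherwise.

Add to Eq.~(\ref{S3}) the identity (\ref{N}) with $\Phi=\frac13(\phi-4f\chi)$, and the identity (\ref{stat}) with $H=-\frac43g\chi$. The term $\frac16\phi\,\bu\cdot\nabla W$ cancels. In the remaining terms substitute $\bu=W\be+\bd$, and use Eq.~(\ref{fg}) and $|\be\cdot\bd|\le|\bd|$. This yields $\mathcal S\ge\av{I}$ with
\begin{align}
I={}&0.81|\bd|^2+0.62|\nabla W|^2+G+|\be|^2\big[Q_1^2+\tfrac13Q_1(\phi-4f\chi)+\tfrac78\phi^2\big]\nonumber\\
&+\tfrac13(1-4f\theta)\,\nabla R\cdot\nabla\phi+\tfrac43(1-\theta)\,\be\cdot\nabla\phi+4g\chi\,(\be+\tfrac23f\nabla R)\cdot\nabla W\nonumber\\
&+\tfrac13f(3-2f)\chi\,\bd\cdot\nabla W-\tfrac43g\theta\,\bd\cdot\nabla\phi .\label{I}
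\end{align}
No coefficient in $I$ grows with $W$. We now show that $I\ge0$ at every point, on states and links alike.

Minimizing over $Q_1$ shows that the square bracket is at least $\frac78\phi^2-\frac1{36}(\phi-4f\chi)^2$. For $|\phi|\ge\frac32$ this expression increases with $|\phi|$. The bracket is therefore always at least $c\chi^2$, where
\begin{equation}
c=\tfrac78-\tfrac1{36}(4f-1)^2\ge\tfrac58 .
\end{equation}
We also note the elementary bounds
\begin{equation}
\big|\tfrac13f(3-2f)\chi\big|\le\tfrac9{16},\qquad\rho\le\tfrac14,\qquad f\rho\le\tfrac4{27},\qquad f^2\rho\le\tfrac{27}{256},\qquad\rho\le0.3\,c .
\end{equation}
The last one holds because $240(0.3c-\rho)=61-224f+208f^2$ has a negative discriminant.

\subsubsection*{The case $|\phi|\le3/2$}

Here $\theta=1$. The inequality $|ab|\le ta^2+b^2/(4t)$ gives
\begin{align}
|4g\chi\,\be\cdot\nabla W|&\le c\chi^2|\be|^2+0.3\,|\nabla W|^2,\nonumber\\
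|\tfrac13f(3-2f)\chi\,\bd\cdot\nabla W|&\le0.5\,|\bd|^2+0.16\,|\nabla W|^2,\nonumber\\
|\tfrac83fg\chi\,\nabla R\cdot\nabla W|&\le0.16\,|\nabla W|^2+6.25f^2\rho\,|\nabla R|^2,\nonumber\\
|\tfrac43g\,\bd\cdot\nabla\phi|&\le0.31\,|\bd|^2+0.36\rho\,|\nabla\phi|^2 .
\end{align}
Hence $I\ge A|\nabla R|^2-B\,\nabla R\cdot\nabla\phi+C|\nabla\phi|^2$, with
\begin{equation}
A=3.4-6.25f^2\rho,\qquad B=1.92+\tfrac13(4f-1)>0,\qquad C=0.77-0.36\rho .
\end{equation}
Both $\rho$ and $f^2\rho$ decrease for $f\ge3/4$, which gives the following bounds.
\begin{center}
\begin{tabular}{c|ccc|cc}
range of $f$ & $A\ge$ & $C\ge$ & $B\le$ & $4AC\ge$ & $B^2\le$\\ \hline
$[0,\,0.8]$ & 2.74 & 0.680 & 2.654 & 7.45 & 7.05\\
$[0.8,\,0.9]$ & 2.76 & 0.712 & 2.787 & 7.86 & 7.77\\
$[0.9,\,1]$ & 2.94 & 0.737 & 2.920 & 8.66 & 8.53
\end{tabular}
\end{center}
In each row $4AC>B^2$, so $I\ge0$.

\subsubsection*{The case $|\phi|>3/2$}

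Here $\theta=0$ and $|\chi|=\frac32$. We use
\begin{align}
|\tfrac13f(3-2f)\chi\,\bd\cdot\nabla W|&\le0.81\,|\bd|^2+0.1\,|\nabla W|^2,\nonumber\\
|4g\chi\,(\be+\tfrac23f\nabla R)\cdot\nabla W|&\le0.52\,|\nabla W|^2+4.33\rho\,|\be+\tfrac23f\nabla R|^2 .
\end{align}
Minimizing over $\nabla\phi$ gives
\begin{equation}
G+\tfrac13\nabla R\cdot\nabla\phi+\tfrac43\be\cdot\nabla\phi\ge3.4|\nabla R|^2-\frac{|\frac43\be-\frac{119}{75}\nabla R|^2}{3.08}\ge-0.578|\be|^2+b_0\,\be\cdot\nabla R+2.58|\nabla R|^2,\label{Gmin}
\end{equation}
where $b_0=1.3737\ldots$. Hence $I\ge a_0|\be|^2+a_1\be\cdot\nabla R+a_2|\nabla R|^2$, with
\begin{align}
a_0&=\tfrac94c-0.578-4.33\rho=1.32825-3.83f+3.33f^2\ge0.22,\nonumber\\
a_1&=b_0-\tfrac43(4.33)f\rho\in[0,\,1.374],\nonumber\\
a_2&=2.58-\tfrac49(4.33)f^2\rho\ge2.37 .
\end{align}
Since $4a_0a_2>2.08>a_1^2$, again $I\ge0$.

Thus $\mathcal S\ge0$, which proves Eqs.~(\ref{claim}) and (\ref{main}).

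\section{Derivation of Eqs.~(\ref{current}) and (\ref{vector})}

For a general current, choose any $\bar D>\max D_w$. Adjoin an independent coordinate $y_0$ that diffuses freely on a circle with unit diffusion constant. This does not change $\dot\Sigma$. The current
\begin{equation}
\tilde j_\tau=j_\tau+\int_0^\tau(\bar D-D_w)^{1/2}\circ dy_0
\end{equation}
has the constant local diffusivity $\bar D$. Given the path of the original system, the added term has mean zero, so $\langle\tilde j_\tau^2\rangle=\langle j_\tau^2\rangle+2\tau(\bar D-\langle D_w\rangle)$. Applying the result of Appendix D to $\tilde j$ and letting $\bar D$ decrease to $\max D_w$ gives Eq.~(\ref{current}).

For Eq.~(\ref{vector}), we treat each observed coordinate $x^i$ separately, with its own vector $\be_i$, again in units $D=1$ and $\tau=2$. Add to Eq.~(\ref{S3}) only the identity (\ref{N}) with $\Phi=\phi/3$. The integrand then consists of four groups of terms:
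\begin{itemize}
\item $|\bd|^2-0.19(\be_i\cdot\bd)^2$, which is at least $|\bu|^2-(\be_i\cdot\bu)^2$;
\item $0.62|\nabla W|^2\ge0$;
\item $|\be_i|^2(Q_1^2+\frac13Q_1\phi+\frac78\phi^2)\ge0$;
\item the left side of Eq.~(\ref{Gmin}), which is at least $-[0.578+1.374^2/(4\times2.58)]\,|\be_i|^2\ge-0.8|\be_i|^2$.
\end{itemize}
Therefore $\mathcal S\ge\dot\Sigma-\langle(\be_i\cdot\bu)^2\rangle-0.8$, that is,
\begin{equation}
\tfrac12\langle(x^i_\tau)^2\rangle\le3.6+2\langle(\be_i\cdot\bu)^2\rangle .
\end{equation}
The $\be_i$ are orthonormal on states, so $\sum_i\langle(\be_i\cdot\bu)^2\rangle\le\dot\Sigma$. Summing over $i$ and restoring units gives Eq.~(\ref{vector}).

\end{document}
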